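# Short proofs of the Alekseev–Meinrenken exponential formula and its Yang–Baxter consequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseev and Meinrenken showed that the Clifford exponential of a quadratic element with odd linear terms is the contraction of its exterior exponential with an everywhere analytic multivector $S(A)$. We derive both the formula and the analyticity from one linear differential equation for $S$. We also prove their results on the classical dynamical Yang–Baxter equation, including the twisted case, by two applications of the fundamental theorem of calculus.

## 1. The theorems

Let $V$ be a finite-dimensional real vector space with a non-degenerate symmetric bilinear form $B$ of any signature, and let $e_a,e^a$ be dual bases. We use the conventions of [AM03]. The Clifford algebra $\mathrm{Cl}(V)$ has relations $vw+wv=B(v,w)$. The quantization map $q:\wedge V\to \mathrm{Cl}(V)$ is the linear isomorphism taking a wedge product of pairwise orthogonal vectors to their Clifford product. Contraction $\iota:\wedge V\to\mathrm{End}(\wedge V)$ is the algebra homomorphism for which $\iota(v)$ is the odd derivation with $\iota(v)w=B(v,w)$. Tensor products and commutators are $\mathbb Z_2$-graded.

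For $A\in\mathfrak o(V)$ put
$$\lambda(A)=\tfrac12\sum_a Ae_a\wedge e^a,\qquad \gamma(A)=q(\lambda(A)).$$
Let
$$j(\zeta)=\frac{\sinh(\zeta/2)}{\zeta/2},\qquad f(\zeta)=\frac{j'(\zeta)}{j(\zeta)}=\frac12\coth\frac\zeta2-\frac1\zeta,\qquad J(A)=\det j(A).$$
Where $J(A)\neq0$, define
$$S(A)=J^{1/2}(A)\,\exp\lambda(f(A))\in\wedge^{\mathrm{even}}V. \tag{1}$$
Here $J^{1/2}$ is the smooth square root with value $1$ at $0$. Its global existence will come out of the proof.

**Theorem 1** ([AM03, Theorem 2.1]).

(a) *The function $S$ extends analytically to all of $\mathfrak o(V)$.*

(b) *Let $E$ be a vector space, $\phi:V\to E$ a linear map, and $\phi^a=\phi(e^a)$. For every $A\in\mathfrak o(V)$, the following holds in $\mathrm{Cl}(V)\otimes\wedge E$:*
$$q\Big(\iota(S(A))\exp\big(\lambda(A)-\textstyle\sum_a e_a\phi^a\big)\Big)=\exp\big(\gamma(A)-\textstyle\sum_a e_a\phi^a\big).$$

This is the main theorem of [AM03]. It is applied there to the classical dynamical Yang–Baxter equation, in the following setting.

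Let $\mathfrak g$ be a finite-dimensional real Lie algebra with a non-degenerate invariant symmetric form $B$. Define $\Theta\in\wedge^3\mathfrak g$ by $\iota(x)\Theta=\lambda(\mathrm{ad}_x)$. Let $\mathfrak k$ be a subalgebra on which $B$ is non-degenerate, with dual bases $k_i,k^i$, and put $\mathfrak p=\mathfrak k^\perp$. Let $c$ be an orthogonal automorphism of $\mathfrak g$ fixing $\mathfrak k$ pointwise.

For $\mu\in\mathfrak k$, the operators $A=\mathrm{ad}_\mu$ and $c$ commute and preserve $\mathfrak k$ and $\mathfrak p$. Let $U\subset\mathfrak k$ be the open set where $j(A)|_{\mathfrak k}$ and $(ce^A-1)|_{\mathfrak p}$ are invertible. For $\mu\in U$ define $R(\mu)\in\mathfrak o(\mathfrak g)$ by
$$R(\mu)=f(A)\ \text{ on }\mathfrak k,\qquad R(\mu)=\frac12\,\frac{ce^A+1}{ce^A-1}\ \text{ on }\mathfrak p .$$

**Theorem 2** ([AM03, Theorems 4.1, 4.3 and 4.4]). *The function $r=\lambda(R):U\to\wedge^2\mathfrak g$ is $\mathfrak k$-equivariant and satisfies*
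$$\sum_i\partial_{k_i}r\wedge k^i+\tfrac12[r,r]=\tfrac14\Theta, \tag{2}$$
*where $[r,r]$ is the Schouten bracket.*

The three cited theorems are the case $\mathfrak k=\mathfrak g$, the case $c=1$, and the general case.

## 2. Earlier proofs, and what is new

**Theorem 1.** The proof in [AM03], also followed in the book [Me, Chapter 4], has four stages.

1. Embed $\mathrm{Spin}(V)$ in $\mathrm{Spin}(V\oplus V^*)$, factor a generic element into four block matrices, and lift the factors to the spinor representation.
2. Remove the restrictions that $A$ be invertible and $\dim V$ even.
3. Introduce $\phi$ by degenerating a quadratic form on $V\oplus E$.
4. Prove analyticity by a separate argument with a star operator.

The case of compact Lie algebras is in [AM00, §6.3]. As I recall it, the method there is to block-diagonalize $A$, compute in a plane, and complete the square. To reach Theorem 1 that way one also needs complexification, a density argument, and a separate treatment of analyticity. Kricker [Kr] proves a diagrammatic analogue by enumerative combinatorics.

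**Theorem 2.** For $\mathfrak k=\mathfrak g$ semisimple or compact, the result is due to [EV], [AM00] and [BFP]. Etingof and Schiffmann [ES] treat arbitrary quadratic $\mathfrak g$, with $c$ of finite order and $\mathfrak k=\mathfrak g^c$. They reduce, through universal Lie series, to known solutions for sums of copies of $\mathfrak{gl}_n$. Fehér and Pusztai [FP] give a direct proof for $\mathfrak k=\mathfrak g$, using Jordan decomposition, contour integrals and an addition formula for $f$. See also [Pe] for functional equations and [ABM] for Dirac geometry. In [AM03] the general case is deduced from Theorem 1, a formula for symbols of Pin group elements, and a comparison of the Clifford and Lie algebra differentials.

**What is new.** Both theorems are known. To my knowledge, the following two proofs are new.

* We show that the homogeneous Taylor terms of $S$ obey the linear recursion
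$$S_0=1,\qquad (n+N)\,S_n(A)=\big(\iota(\lambda(A))+\tfrac14\lambda(A)\big)S_{n-1}(A)\quad(n\geq1), \tag{3}$$
where $N$ is multiplication by $k$ on $\wedge^kV$. This gives Theorem 1(a) at once, together with a bound $\|S(A)\|\le e^{K\|A\|}$ for all complex $A$. One commutator identity converts it into the equation defining the Clifford exponential, which gives Theorem 1(b). All $A$, $\phi$, dimensions and signatures are treated together. No spin group, factorization, normal form or degeneration is used.

* We prove Theorem 2 by integrating two derivatives over $[0,1]$. The argument is the same for all $\mathfrak k$ and $c$. It uses neither Theorem 1 nor an addition formula.

Two ingredients are borrowed. Identifying a quadratic exponential through its evolution equation is a classical method, as in the proof of Mehler's formula [BGV, §4.2]. The $\mathfrak k$-components of the paths in §4 occur, up to normalization and a sign convention, in Alekseev and Mnev's propagator for one-dimensional Chern–Simons theory [AMn, §2.3]. No result from the cited papers is assumed below.

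## 3. Proof of Theorem 1

Replacing $E$ by $\phi(V)$, we may assume that $E$ is finite-dimensional. An element of $\wedge V\otimes\wedge E$ also denotes the operator of left multiplication by it. Write
$$\lambda=\lambda(A),\qquad H=\lambda-\sum_a e_a\phi^a .$$
Part (b) then says that $q(\iota(S)e^H)=e^{q(H)}$. From $[\iota(u),v]=B(u,v)$ and the skew-symmetry of $A$ we have
$$\iota(v)\lambda=-Av,\qquad [\iota(\lambda),v]=\iota(Av). \tag{4}$$

### Step 1. A linear equation for $S$, and analyticity

Let $(DS)(A)=\frac{d}{dt}\big|_{t=1}S(tA)$. We claim that, near $A=0$,
$$(D+N)S=\big(\iota(\lambda)+\tfrac14\lambda\big)S. \tag{5}$$

Put $M=f(A)$, so that $S=\exp\big(\tfrac12\operatorname{tr}\log j(A)+\lambda(M)\big)$. Since $D$ and $N$ are derivations,
$$(D+N)S=\Big(\tfrac12\operatorname{tr}(AM)+\lambda\big(Af'(A)+2M\big)\Big)S .$$
By (4) applied to $M$ we have $\iota(v)S=-Mv\wedge S$. Hence
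$$\iota(u)\iota(v)S=\big(B(Mu,v)+Mu\wedge Mv\big)S.$$
Take $u=\frac12Ae_a$ and $v=e^a$, and sum over $a$. Since $M$ is skew and commutes with $A$, this gives
$$\iota(\lambda)S=\Big(\tfrac12\operatorname{tr}(AM)-\lambda(AM^2)\Big)S .$$
So (5) follows from $\zeta f'+2f+\zeta f^2=\zeta/4$, which is the equation $(\zeta j)''=\zeta j/4$ divided by $j$.

Comparing terms of degree $n$ in $A$ turns (5) into the recursion (3). Choose a Hermitian norm on $\wedge V\otimes\mathbb C$ for which $\|1\|=1$ and the different degrees are orthogonal. Then $\|(n+N)^{-1}\|\le 1/n$. Also $\|\iota(\lambda)+\frac14\lambda\|\le K\|A\|$ for some constant $K$, by linearity in $A$. Therefore
$$\|S_n(A)\|\le\frac{(K\|A\|)^n}{n!},$$
and $\sum_nS_n$ is an entire function.

By analytic continuation, the scalar part of this function squares to $J$ everywhere, formula (1) holds wherever $J\ne0$, and (5) holds everywhere. The scalar part is the only smooth square root of $J$ with value $1$ at $0$: on each line through $0$ its zeros have finite order, so switching sign at one of them would destroy smoothness. This proves (a).

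### Step 2. Moving $H$ past a contraction

Put $T=\iota(\lambda)-N$. We claim that for every $\sigma\in\wedge V$,
$$[H,\iota(\sigma)]\,e^H=\iota(T\sigma)\,e^H. \tag{6}$$
Both sides vanish for $\sigma=1$, so it suffices to pass from a homogeneous $\sigma$ to $v\wedge\sigma$.

Let $h=-\iota(v)H=Av+\phi(v)$. The derivation rule gives
$$[H,\iota(v)]=h,\qquad he^H=-\iota(v)e^H,\qquad [h,\iota(\sigma)]=\iota\big(\iota(Av)\sigma\big).$$
The last two identities show that $h\,\iota(\sigma)e^H=\iota\big(\iota(Av)\sigma-v\wedge\sigma\big)e^H$. Thus
$$
\begin{aligned}
[H,\iota(v\wedge\sigma)]e^H&=h\,\iota(\sigma)e^H+\iota(v)[H,\iota(\sigma)]e^H\\
&=\iota\big(\iota(Av)\sigma-v\wedge\sigma+v\wedge T\sigma\big)e^H .
\end{aligned}
$$
By (4), the multivector in the last line is $T(v\wedge\sigma)$. This proves (6).

### Step 3. Clifford powers

For homogeneous $x\in\wedge V\otimes\wedge E$ we have the standard formulas
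$$v\,q(x)=q\big((v+\tfrac12\iota(v))x\big),\qquad q(x)\,v=(-1)^{|x|}q\big((v-\tfrac12\iota(v))x\big).$$
They are immediate on monomials in an orthogonal basis. They imply
$$\tfrac12\big(q(H)q(x)+q(x)q(H)\big)=q\big((H+\tfrac14\iota(\lambda))x\big). \tag{7}$$

Indeed, by linearity we may take $H=u\wedge v$ with $u\perp v$, or $H=\theta v$ with $\theta\in E$. Left and right multiplication by $q(H)$ then correspond to
$$(u\pm\tfrac12\iota(u))(v\pm\tfrac12\iota(v))\qquad\text{or}\qquad\theta\,(v\pm\tfrac12\iota(v)),$$
with upper signs for left and lower signs for right. Averaging gives (7).

By (7) and induction, $q(H)^n=q\big((H+\frac14\iota(\lambda))^n1\big)$. Hence
$$e^{q(H)}=q\big(e^{H+\frac14\iota(\lambda)}\,1\big). \tag{8}$$

### Conclusion

Let $\sigma_t=S(tA)$ and $F(t)=\iota(\sigma_t)e^{tH}$. Apply (6) to $tH$, and then (5) at $tA$:
$$
\begin{aligned}
tF'&=\iota(t\sigma_t')\,e^{tH}+\iota(\sigma_t)\big(tHe^{tH}\big)\\
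&=tHF+\iota\big(t\sigma_t'+N\sigma_t-t\,\iota(\lambda)\sigma_t\big)e^{tH}\\
&=tHF+\tfrac t4\,\iota(\lambda\wedge\sigma_t)\,e^{tH}\\
&=t\big(H+\tfrac14\iota(\lambda)\big)F .
\end{aligned}
$$
Thus $F'=(H+\frac14\iota(\lambda))F$ and $F(0)=1$, so $F(1)=e^{H+\frac14\iota(\lambda)}1$. By (8), $q(F(1))=e^{q(H)}$. This is (b). ∎

## 4. Proof of Theorem 2

For $\nu\in\mathfrak k$, the automorphism $g=e^{\mathrm{ad}_\nu}$ commutes with $c$ and preserves $\mathfrak k$ and $\mathfrak p$. Hence $R(g\mu)=gR(\mu)g^{-1}$, which is equivariance.

Let $P$ be the orthogonal projection onto $\mathfrak k$, and put $\Omega(x,y,z)=B([x,y],z)$. This form is alternating. It is invariant under the automorphism $c$ and under the derivation $A=\mathrm{ad}_\mu$.

The Schouten bracket is $[r,r]=\sum_{a,b}[Re^a,Re^b]\wedge e_a\wedge e_b$. By (4),
$$\iota(z)\iota(y)r=-B(Ry,z),\qquad \iota(z)\iota(y)\iota(x)\Theta=-\Omega(x,y,z).$$
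Applying $\iota(z)\iota(y)\iota(x)$ therefore shows that (2) is equivalent to
$$\sum_{\rm cyc}B\big((\partial_{Px}R)y,z\big)=\sum_{\rm cyc}\Omega(x,Ry,Rz)+\tfrac14\Omega(x,y,z) \tag{9}$$
for all $x,y,z\in\mathfrak g$, with sums over the cyclic permutations of $x,y,z$.

**The paths.** To $x\in\mathfrak g$ attach the path $X(t)=G(t)x$, $0\le t\le1$, where
$$G(t)=\frac{e^{tA}}{e^A-1}-\frac1A\ \text{ on }\mathfrak k,\qquad G(t)=\frac{e^{tA}}{ce^A-1}\ \text{ on }\mathfrak p .$$
The first expression means $j(A)^{-1}$ times the value at $A$ of the entire function $(e^{(t-1/2)\zeta}-j(\zeta))/\zeta$. So $G$ is smooth in $(t,\mu)\in[0,1]\times U$. Directly from the definitions,
$$X'=AX+Px,\qquad X(0)=Rx-\tfrac12x,\qquad cX(1)=Rx+\tfrac12x,\qquad\int_0^1PX\,dt=0. \tag{10}$$
Let $Y,Z$ be the paths attached to $y,z$.

**First integration.** Invariance under $A$ gives $\Omega(X,Y,Z)'=\sum_{\rm cyc}\Omega(Px,Y,Z)$. Integrate, and use invariance under $c$ at $t=1$:
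$$
\begin{aligned}
\sum_{\rm cyc}\int_0^1\Omega(Px,Y,Z)\,dt
&=\Omega\big(Rx+\tfrac x2,Ry+\tfrac y2,Rz+\tfrac z2\big)-\Omega\big(Rx-\tfrac x2,Ry-\tfrac y2,Rz-\tfrac z2\big)\\
&=\sum_{\rm cyc}\Omega(x,Ry,Rz)+\tfrac14\Omega(x,y,z).
\end{aligned} \tag{11}
$$

**Second integration.** Let a dot denote the derivative with respect to $\mu$ in a direction $\nu\in\mathfrak k$. Differentiating (10) gives
$$\dot Y'=A\dot Y+[\nu,Y],\qquad \dot Y(0)=c\dot Y(1)=\dot Ry,\qquad\int_0^1P\dot Y\,dt=0 .$$
Since $A$ is skew,
$$B(\dot Y,Z)'=\Omega(\nu,Y,Z)+B(P\dot Y,z).$$
The last term has integral zero. Since $c$ is orthogonal, we obtain
$$\int_0^1\Omega(\nu,Y,Z)\,dt=B\big(\dot Ry,\;cZ(1)-Z(0)\big)=B\big((\partial_\nu R)y,z\big). \tag{12}$$

Take $\nu=Px$ in (12), sum cyclically, and compare with (11). The result is (9). ∎
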